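# Removable sets for Lipschitz harmonic functions on Carnot groups, without singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chousionis, Magnani and Tyson proved that in a Carnot group of homogeneous dimension $Q\ge3$, the critical dimension for removable sets of Lipschitz harmonic functions is $Q-1$. They also proved that some self-similar sets of positive finite $\mathcal H^{Q-1}$ measure are removable. We give short proofs of both theorems and of the accompanying representation theorem. A cutoff estimate replaces the sub-Riemannian divergence theorem, a volume count produces the self-similar set, and an extremal function replaces the singular integral theory.

## 1. Results and earlier work

Let $\mathbb G$ be a Carnot group with identity $0$, dilations $\delta_\rho$ and homogeneous dimension $Q\ge3$. Let $X_1,\dots,X_m$ be a basis of its first layer, $\mathcal L=\sum_jX_j^2$ the sub-Laplacian, and $d$ the Carnot–Carathéodory metric. Lipschitz constants, Hausdorff measures and dimensions refer to $d$. Throughout,
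$$s=Q-1.$$
A function is *harmonic* if it is $C^2$ and $\mathcal Lf=0$. A compact set $K$ is *removable* if, for every domain $D\supset K$, every Lipschitz $f:D\to\mathbb R$ that is harmonic in $D\setminus K$ is harmonic in $D$.

We prove the following results, which are Theorems 1.1, 1.2 and 3.1 of [CMT].

**Theorem 1.** *Let $K\subset\mathbb G$ be compact.*

*(i) If $\mathcal H^s(K)=0$, then $K$ is removable.*

*(ii) If $\dim K>s$, then $K$ is not removable.*

**Theorem 2.** *There is a removable self-similar set $K\subset\mathbb G$, with pairwise disjoint pieces, such that $0<\mathcal H^s(K)<\infty$.*

**Theorem 3.** *Let $K$ be a compact subset of a domain $D$, with $\mathcal H^s(K)<\infty$. Let $f$ be Lipschitz in $D$ and harmonic in $D\setminus K$. Then*
$$f(x)=\int_K\Gamma(y^{-1}x)h(y)\,d\mathcal H^s(y)+H(x),\qquad x\in D\setminus K,$$
*where $\Gamma$ is the fundamental solution, $h$ is Borel, and $H$ is harmonic in $D$. For every open $G\Subset D$, both $\sup|h|$ and $\sup_G\sum_j|X_jH|$ are at most $\operatorname{Lip}(f)$ times a constant independent of $f$.*

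### Earlier proofs

The first removable sets of positive length for bounded analytic functions are due to Vitushkin, Garnett [G] and Ivanov. Mattila and Paramonov [MP] treated Lipschitz harmonic functions in $\mathbb R^n$. Chousionis and Mattila [CM] proved the three theorems in Heisenberg groups, and [CMT] extended them to all Carnot groups.

Chousionis and Tyson [CT] proved analogues of Theorem 1 for other function classes, using self-similar tilings and a Harvey–Polking partition of unity. Chousionis and Urbański [CU] gave an ergodic proof of the singular integral criterion used for Theorem 2. Boone [B] characterized removability by a capacity, and cites [CMT] for Theorem 2. I know of no proof of Theorem 2 in general Carnot groups that departs from the scheme of [CMT].

### What is new

The contribution is the simplification of the proofs.

| Step | In [CMT] | Here |
|---|---|---|
| Theorems 1(i) and 3 | Mollification, Sard's theorem, sets of finite perimeter, negligibility of characteristic points, area formulas, weak limits of boundary measures | One cutoff estimate |
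| Theorem 1(ii) | Frostman's lemma, a two-point kernel estimate, a Liouville theorem | Frostman's lemma and the same cutoff |
| Constructing $K$ | Two iterated function systems, regularity of vertical cosets, Schief's theorem | Counting separated points in a ball |
| Removability of $K$ | Theorem 3, a Cotlar-type inequality, the $L^2$ unboundedness criterion of [CM], comparison of truncations, blow-up at a point of approximate continuity | A scaling identity, and maximizing the total mass of $\mathcal Lf$ |

The cutoff estimate also avoids the tilings and partitions of unity of [CT]. Only one derivative falls on the cutoff, and it is estimated in $L^1$, so overlaps in the covering do not matter. Theorem 3 is not used in the proofs of Theorems 1 and 2.

Several ideas are borrowed. Products of cutoffs appear in Harvey and Polking [HP], and the use of a Frostman potential is classical. Placing a fixed point at the origin and the other pieces where the kernel has one sign comes from [CM, CMT]. The extremal argument is inspired by Garnett's comparison of the normalized masses of the pieces of a Cantor set [G]. Here we use a class of functions that is exactly invariant under magnification, so a single maximizer suffices.

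## 2. Background

Write $\|x\|=d(0,x)$ and $|\nabla g|=\sum_j|X_jg|$, and let $B(x,\rho)$ be the open ball. Besides basic real and functional analysis, we use four standard facts.

**(a) Group structure** [BLU]. The metric $d$ induces the manifold topology, and closed balls are compact. Haar measure is bi-invariant. A map $S(x)=a\,\delta_\rho x$ multiplies distances by $\rho$ and Haar measure by $\rho^Q$, and $X_j(g\circ S)=\rho\,(X_jg)\circ S$. By the definition of $d$, we have $d(x,x\exp(tX_j))\le|t|$, and a smooth function on $\mathbb G$ with $|\nabla g|\le A$ is $A$-Lipschitz.

**(b) Hypoellipticity** [H]. A distribution $g$ with $\mathcal Lg=0$ on an open set is a smooth function there.

**(c) Fundamental solution** [F, Theorem 2.1]. There is $\Gamma\in L^1_{\rm loc}(\mathbb G)\cap C^\infty(\mathbb G\setminus\{0\})$ with $\Gamma\circ\delta_\rho=\rho^{2-Q}\Gamma$ and $\int\Gamma\,\mathcal L\varphi=-\varphi(0)$ for all $\varphi\in C_c^\infty(\mathbb G)$.

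**(d) Frostman's lemma** [M, Theorem 8.17]. If $K$ is compact and $0<t<\dim K$, there are a probability measure $\nu$ on $K$ and a constant $A$ such that $\nu(B(x,\rho))\le A\rho^t$ for all $x$ and $\rho$.

From now on $\mathcal Lf$ denotes the distribution $\langle\mathcal Lf,\varphi\rangle=\int f\,\mathcal L\varphi$. For a finite signed measure $\nu$ with compact support, put
$$U^\nu(x)=\int\Gamma(y^{-1}x)\,d\nu(y).$$
This function is locally integrable and is smooth off the support of $\nu$. By (c), left invariance and Fubini's theorem,
$$\mathcal LU^\nu=-\nu. \tag{1}$$

Let $f$ be Lipschitz on an open set $D$. For $\psi\in C_c^\infty(D)$, right invariance of Haar measure gives
$$\Big|\int fX_j\psi\Big|=\lim_{t\to0}\Big|\int\frac{f(x\exp(-tX_j))-f(x)}{t}\,\psi(x)\,dx\Big|\le\operatorname{Lip}(f)\int|\psi|.$$
Taking $\psi=X_j\varphi$ and summing over $j$, we get
$$|\langle\mathcal Lf,\varphi\rangle|\le\operatorname{Lip}(f)\int|\nabla\varphi|,\qquad\varphi\in C_c^\infty(D). \tag{2}$$

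Finally, fix a smooth $\theta:\mathbb G\to[0,1]$ with $\theta=0$ on $B(0,1)$ and $\theta=1$ outside $B(0,2)$. Put $A_0=\int|\nabla\theta|$ and $A_1=\int(1-\theta)$.

## 3. The critical dimension

**Lemma.** *Let $K$ be a compact subset of an open set $D$, with $\mathcal H^s(K)<\infty$. Let $f$ be Lipschitz in $D$ and harmonic in $D\setminus K$. Then for all $\varphi\in C_c^\infty(D)$,*
$$|\langle\mathcal Lf,\varphi\rangle|\le A_0\operatorname{Lip}(f)\,\|\varphi\|_\infty\,\mathcal H^s(K\cap\operatorname{supp}\varphi). \tag{3}$$
*In particular, by the Riesz representation theorem, $\mathcal Lf$ is a finite signed measure on $K$.*

*Proof.* Let $E=K\cap\operatorname{supp}\varphi$ and $\varepsilon>0$. Since $E$ is compact, it can be covered by finitely many balls $B(x_i,r_i)$ with $r_i<\varepsilon$ and $\sum r_i^s\le\mathcal H^s(E)+\varepsilon$. Put
$$\theta_i(x)=\theta\big(\delta_{1/r_i}(x_i^{-1}x)\big),\qquad\eta=1-\prod_i\theta_i.$$
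Since $0\le\theta_i\le1$, we have $|\nabla\eta|\le\sum|\nabla\theta_i|$ and $0\le\eta\le\sum(1-\theta_i)$. By scaling,
$$\int|\nabla\eta|\le A_0\sum r_i^s,\qquad\int\eta\le A_1\sum r_i^Q\le A_1\varepsilon\sum r_i^s.$$
Because $\eta=1$ near $E$, the function $(1-\eta)\varphi$ has compact support in $D\setminus K$, where $f$ is harmonic. Hence (2) gives
$$|\langle\mathcal Lf,\varphi\rangle|=|\langle\mathcal Lf,\eta\varphi\rangle|\le\operatorname{Lip}(f)\big(A_0\|\varphi\|_\infty+A_1\varepsilon\|\nabla\varphi\|_\infty\big)\big(\mathcal H^s(E)+\varepsilon\big).$$
Let $\varepsilon\to0$. ∎

**Proof of Theorem 1.** (i) By (3), $\mathcal Lf=0$ in $D$. By (b), $f$ is harmonic in $D$.

(ii) Choose $s<t<\dim K$ and take $\nu$ from (d). For every $x$,
$$\int\frac{d\nu(y)}{d(x,y)^s}=s\int_0^\infty\frac{\nu(B(x,\rho))}{\rho^{s+1}}\,d\rho\le s\int_0^\infty\frac{\min(A\rho^t,1)}{\rho^{s+1}}\,d\rho<\infty. \tag{4}$$
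The kernels $\Gamma_\varepsilon=(\theta\circ\delta_{1/\varepsilon})\Gamma$ are smooth on $\mathbb G$. The gradient of the cutoff is $O(1/\varepsilon)$ and vanishes unless $\varepsilon\le\|x\|\le2\varepsilon$. So the homogeneity of $\Gamma$ gives
$$|\nabla\Gamma_\varepsilon(x)|\le A'\|x\|^{-s},\qquad|\Gamma_\varepsilon(x)|\le A'(1+\|x\|^{-s}),$$
with $A'$ independent of $\varepsilon$.

By (4) and (a), the smooth functions $x\mapsto\int\Gamma_\varepsilon(y^{-1}x)\,d\nu(y)$ are uniformly Lipschitz. By (4) and dominated convergence, they tend to $U^\nu$ everywhere as $\varepsilon\to0$. Thus $U^\nu$ is Lipschitz. By (1), it is harmonic off $K$ but not on all of $\mathbb G$. ∎

## 4. A removable set of positive measure

We prove Theorem 2. Write $B=B(0,1)$.

### Step 1. The set

The gradient $\nabla\Gamma$ does not vanish identically on $\mathbb G\setminus\{0\}$. Otherwise $\Gamma$ would be locally constant there, hence zero by homogeneity. Dilations preserve the sign of each $X_j\Gamma$, so for some $X\in\{\pm X_1,\dots,\pm X_m\}$ the open set
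$$V=\{y\in B\setminus\{0\}:(X\Gamma)(y^{-1})>0\}$$
is nonempty. Fix a ball $W$ with $\overline W\subset V$. For a large integer $n$, put
$$r=1/n,\qquad N=n^s=n^{Q-1}.$$

A maximal $3r$-separated subset of $W$ has at least $c\,n^Q$ points, with $c>0$ independent of $n$, because the balls of radius $3r$ about its points cover $W$. Fix $n$ so large that $c\,n^Q\ge N$ and $3r\le\operatorname{dist}(W,\mathbb G\setminus V)$. Choose $a_1,\dots,a_{N-1}$ among these points, let $a_0=0$, and define
$$S_i(x)=a_i\,\delta_rx,\qquad0\le i<N.$$
The sets $S_i\overline B$ lie in $B$ and are at distance at least $r$ from one another. For $i\ge1$ they lie in $V$.

For a word $w=w_1\cdots w_k$ of length $|w|=k$, put $S_w=S_{w_1}\circ\dots\circ S_{w_k}$. Let
$$K=\bigcap_{k\ge1}\bigcup_{|w|=k}S_w\overline B,\qquad K_w=S_wK.$$
Then $K=\bigcup_iK_i$ is a self-similar Cantor set in $B$. The sets $S_w\overline B$ with $|w|=k$ are at distance at least $r^k$ from one another. Therefore
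$$K\cap S_wB=K_w,\qquad\text{and so}\qquad S_w(B\setminus K)\subset B\setminus K. \tag{5}$$
Let $\mu$ be the natural probability measure on $K$, given by
$$\mu(K_w)=N^{-|w|}=r^{s|w|}.$$

Covering $K$ by the $N^k$ sets $S_w\overline B$ with $|w|=k$ gives $\mathcal H^s(K)\le2^s$. Conversely, a set $E$ with $r^{k+1}\le\operatorname{diam}E<r^k$ meets at most one of these sets. So $\mu(E)\le r^{ks}\le N(\operatorname{diam}E)^s$, and $\mu$ has no atoms. Summing over covers of $K$ gives $\mathcal H^s(K)\ge1/N$.

It remains to prove that $K$ is removable. Let
$$\mathcal F=\{f:B\to\mathbb R\ :\ \operatorname{Lip}(f)\le1,\ f\text{ is harmonic in }B\setminus K\}.$$

### Step 2. If $f\in\mathcal F$ and $\mathcal Lf=\kappa\mu$ for a constant $\kappa$, then $\kappa=0$

Let $u=U^\mu$, and let $v$ be the potential of $\mu|_{K\setminus K_0}$. Since $K\setminus K_0$ is a compact subset of $V$, the function $v$ is smooth near $0$, and
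$$Xv(0)=\int_{K\setminus K_0}(X\Gamma)(y^{-1})\,d\mu(y)>0.$$
The measure $\mu|_{K_0}$ is $r^{Q-1}$ times the image of $\mu$ under $S_0=\delta_r$. Since $\Gamma$ is homogeneous of degree $2-Q$,
$$u(\delta_rx)=r\,u(x)+v(\delta_rx),\qquad x\in B\setminus K.$$
Apply $X$ and divide by $r$:
$$(Xu)(\delta_rx)=Xu(x)+(Xv)(\delta_rx).$$
Fix $x_0\in B\setminus K$ and put $x_k=\delta_{r^k}x_0$. These points tend to $0$, and they avoid $K$ by (5). The last identity shows that
$$Xu(x_{k+1})-Xu(x_k)\longrightarrow Xv(0)>0.$$
Hence $Xu(x_k)\to\infty$.

On the other hand, $\mathcal L(f+\kappa u)=0$ in $B$ by (1). By (b), $f+\kappa u$ agrees on $B\setminus K$ with a function that is smooth in all of $B$. Since $|Xf|\le1$ on $B\setminus K$, the sequence $\kappa\,Xu(x_k)$ is bounded. So $\kappa=0$.

### Step 3. Every $f\in\mathcal F$ is harmonic in $B$

By the Lemma, $\mathcal Lf$ is a finite signed measure on $K$ for each $f\in\mathcal F$. Fix $\chi\in C_c^\infty(B)$ with $\chi=1$ on $K$. The total mass of $\mathcal Lf$ is
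$$(\mathcal Lf)(K)=\int f\,\mathcal L\chi.$$
It is continuous under uniform convergence and is unchanged when a constant is added to $f$. The class $\{f\in\mathcal F:f(0)=0\}$ is compact in the uniform norm, by the Arzelà–Ascoli theorem and (b). So the maximum
$$\kappa=\max_{f\in\mathcal F}\,(\mathcal Lf)(K)$$
is attained, say at $f^*$.

Let $f\in\mathcal F$ and $|w|=k$. By (a) and (5), the magnified function
$$f_w=r^{-k}f\circ S_w$$
also belongs to $\mathcal F$. The test function $\chi\circ S_w^{-1}$ equals $1$ on $K_w$ and $0$ on the rest of $K$. Changing variables,
$$(\mathcal Lf)(K_w)=\int f\,\mathcal L(\chi\circ S_w^{-1})=r^{k(Q-1)}\int f_w\,\mathcal L\chi\le\kappa\,\mu(K_w).$$
Finite disjoint unions of the sets $K_w$ form an algebra that generates the Borel sets of $K$. Therefore
$$\mathcal Lf\le\kappa\mu\quad\text{as measures, for every }f\in\mathcal F. \tag{6}$$

For $f=f^*$, the two sides of (6) have the same total mass. Hence $\mathcal Lf^*=\kappa\mu$, and Step 2 gives $\kappa=0$. Applying (6) to $f$ and to $-f$ now shows that $\mathcal Lf=0$ for every $f\in\mathcal F$. By (b), every such $f$ is harmonic in $B$.

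### Step 4. Arbitrary domains

Let $f$ be Lipschitz in a domain $D\supset K$ and harmonic in $D\setminus K$. We may assume $\operatorname{Lip}(f)\le1$. The balls $S_wB$ with $|w|=k$ have radius $r^k$ and meet $K$, so for large $k$ they all lie in $D$. By (5), each $r^{-k}f\circ S_w$ then belongs to $\mathcal F$. By Step 3, $f$ is harmonic in each of these balls. They cover $K$, so $f$ is harmonic in $D$. This proves Theorem 2. ∎

## 5. The representation formula

**Proof of Theorem 3.** By (3), the total variation of the measure $\mathcal Lf$ satisfies
$$|\mathcal Lf|(E)\le A_0\operatorname{Lip}(f)\,\mathcal H^s(K\cap E)$$
for open $E\subset D$. By outer regularity, the same holds for Borel $E$. The Radon–Nikodym theorem gives $\mathcal Lf=-\nu$, where $\nu=h\,\mathcal H^s|_K$ and $|h|\le A_0\operatorname{Lip}(f)$.

By (1) and (b), $f-U^\nu$ agrees almost everywhere with a function $H$ that is harmonic in $D$. By continuity, they agree everywhere on $D\setminus K$.

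To bound $\nabla H$, fix an open set $G'$ with $G\Subset G'\Subset D$. Subtract a constant so that $f$ vanishes at a point of $G'$. Since $\Gamma$ is locally integrable, $\|H\|_{L^1(G')}\le A\operatorname{Lip}(f)$ with $A$ independent of $f$. By (b), the integrable harmonic functions form a closed subspace of $L^1(G')$. Each $X_j$ maps this subspace into $C(\overline G)$ with closed graph, and is therefore bounded. This gives the stated estimate. ∎
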